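\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\nP}{\mathbf{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\A}[1]{{\textstyle\bigwedge^{#1}}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Q}[Thm]{Question}
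\numberwithin{equation}{section}

\begin{document}

\title[A linear bound for syzygies of secant varieties]{A linear degree bound for the gonality sequence theorem on syzygies of secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choe, Kwak, and Park proved that the gonality sequence of a curve of genus $g$ determines the shape of the Betti table of its $k$-th secant variety in sufficiently large degree, and they expected that a degree linear in $g$ would be enough. We confirm this for a general curve: every line bundle of degree at least $9(k+2)^2g$ works. For an arbitrary curve, we prove the nonvanishing half of their theorem in degree at least $(k+1)(2g-2)+2g+1$. For nonhyperelliptic curves this half fails below degree $(k+1)(2g-2)$, so linear growth in $g$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

The syzygies of a curve of large degree remember its special linear series. Once a statement of this kind is known asymptotically, one would like to know the degree from which it holds. For the gonality conjecture, proved by Ein--Lazarsfeld \cite{EL}, Rathmann \cite{Rathmann} showed that degree $4g-3$ suffices, and Niu--Park \cite{NP} obtained the sharp bound $2g+\gon(C)$. This paper studies the same question for secant varieties.

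\medskip

The ground field $\kk$ is algebraically closed of characteristic zero. Let $C$ be a smooth projective curve of genus $g\geq2$, let $k\geq1$, and let $L$ be a line bundle with $\deg L\geq 2g+2k+1$. The \emph{$k$-th secant variety}
$$
\Sigma_k\subseteq \nP H^0(C,L)=\nP^r
$$
is the union of the $(k+1)$-secant $k$-planes of $C$, and it has codimension $e:=r-2k-1$. We write $K_{p,q}(\Sigma_k)$ for the Koszul cohomology group $K_{p,q}(\Sigma_k,\sO_{\Sigma_k}(1))$, and we put
$$
\gamma^i(C):=\min\{d-i\mid \text{$C$ has a $g^i_d$}\}.
$$
Ein--Niu--Park \cite{ENP} proved that $\Sigma_k$ is arithmetically Cohen--Macaulay. Their results determine the shape of its Betti table outside the range
\begin{equation}\label{range}
e-g+1\leq p\leq e,\qquad k+1\leq q\leq 2k+2.
\end{equation}
Inside this range, Choe--Kwak--Park \cite[Theorem 1.1]{CKP} showed that for $\deg L\gg0$,
\begin{equation}\label{pattern}
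K_{p,q}(\Sigma_k)\neq0~~\Longleftrightarrow~~p\leq e-\gamma^{2k+2-q}(C).
\end{equation}
Their proof rests on Fujita--Serre vanishing and gives no bound. They asked for an effective bound, which they expected to be linear in $g$ \cite[Problem 5.1]{CKP}. They obtained effective nonvanishing in the rows $q=k+1$ and $q=2k+2$, and effective vanishing in the row $q=2k+1$ \cite[Propositions 5.2, 5.4, 5.9]{CKP}. The last of these bounds is cubic in $g$ for a general curve.

\medskip

Our main result gives a linear bound, in all rows, for general curves.

\begin{Thm}\label{main}
Fix $g\geq2$ and $k\geq1$, and let $C$ be a general curve of genus $g$. Then \eqref{pattern} holds for every line bundle $L$ with
$$
\deg L\geq 9(k+2)^2g.
$$
That is, in the range \eqref{range},
$$
K_{p,q}(\Sigma_k)\neq0~~\Longleftrightarrow~~p\leq e-g+\Big\lfloor \frac{g}{2k+3-q}\Big\rfloor .
$$
\end{Thm}

Here $C$ ranges over a dense Zariski open subset of the moduli space that does not depend on $L$ or on its degree. The nonvanishing half needs no generality, and for nonhyperelliptic curves we locate its threshold up to an error independent of $k$.

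\begin{Thm}\label{nonvan}
Let $C$ be any smooth projective curve of genus $g\geq2$, and let $k\geq1$.
\begin{enumerate}
\item If $\deg L\geq (k+1)(2g-2)+2g+1$, then $K_{p,q}(\Sigma_k)\neq0$ for all $(p,q)$ in the range \eqref{range} with $p\leq e-\gamma^{2k+2-q}(C)$.
\item If $C$ is not hyperelliptic and $2g+2k+1\leq\deg L<(k+1)(2g-2)$, then $K_{e-g+1,2k+2}(\Sigma_k)=0$. In particular, \eqref{pattern} fails.
\end{enumerate}
\end{Thm}

Thus the order of growth in $g$ in Theorem \ref{main} is optimal. We also obtain a linear bound for all curves of a given gonality (Proposition \ref{gonbound}). We do not prove a linear bound for the vanishing half that is uniform over all curves, and we do not know whether the quadratic dependence on $k$ is necessary.

\medskip

As in \cite{EL} and \cite{CKP}, we work on a symmetric product $C_m$. Let $F_m$ be the complex on $C_m$ with fiber $R\Gamma(C,\omega_C(-\xi))$ at $\xi$, and let $N_{m,L}$ be the determinant of the tautological bundle of $L$. The groups $K_{p,q}(\Sigma_k)$ are controlled by the cohomology of $S^{k+2}F_m\otimes N_{m,L}$.

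\subsection*{Vanishing}
Determinantal resolutions of $S^{k+2}F_m$ involve negative powers of $\omega_{C_m}$. This line bundle has degree about $m^2g$ on the small diagonal, and $m$ can be comparable to $g$, so such resolutions lead to bounds quadratic in $g$. For Theorem \ref{main} we therefore use them only in genus zero, and we raise the genus by attaching one elliptic tail at a time, at a cost of $O(k^2)$ in $\deg L$.

In such a degeneration, $C_m$ breaks into components indexed by the number $j$ of points on the tail. For small $j$, we extend $F_m$ by contracting the tail to a cusp, following the approach of Eisenbud--Harris \cite{EH} to the Brill--Noether theorem. For large $j$, the points on the tail force extra ramification, and this allows us to use more positive extensions. No single one of these extensions is used on all the components. Instead we compare the lattices that they define in the cohomology of the generic fiber, and we conclude by Nakayama's lemma.

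\subsection*{Nonvanishing}
Cramer's rule gives cocycles of $S^{k+2}F_m$ on a finite cover of $C_m$. We take their traces and detect them at a single reduced divisor.

\medskip

Section \ref{secprelim} contains the reduction to $C_m$ and two vanishing lemmas. The degeneration is carried out in Section \ref{secdeg}, and the two theorems are proved in Section \ref{secproof}. Section \ref{seccomp} treats curves of given gonality and states the questions that remain.

\section{Complexes on Symmetric Products of Curves}\label{secprelim}

We use the notation of \cite{CKP}. Thus $E_{m,L}$ is the tautological bundle on $C_m$, with fiber $H^0(L|_\xi)$ at $\xi$, and $S_{m,L}$ is the descent of $L^{\boxtimes m}$. We have $N_{m,L}=\det E_{m,L}=S_{m,L}(-\delta_m)$, where $2\delta_m$ is the class of the diagonal. The incidence divisor in $C_m\times C_n$ is $D_{m,n}$.

Operations on complexes are derived, and $H^{>w}=0$ means that $H^i=0$ for all $i>w$. A complex is \emph{built from} given complexes if it is a finite iterated extension of them. For example, if $F'\to F\to F''$ is a triangle of perfect complexes, then $S^\nu F$ is built from the $S^iF'\otimes S^{\nu-i}F''$. Put
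$$
F_m:=R\pr_{1,*}\big((\sO_{C_m}\boxtimes\omega_C)(-D_{m,1})\big)=\big(R\pr_{1,*}\sO(D_{m,1})\big)^\vee[-1].
$$
The K\"unneth formula gives
\begin{equation}\label{kunneth}
S^nF_m=R\pr_{1,*}\big((\sO_{C_m}\boxtimes S_{n,\omega_C})(-D_{m,n})\big).
\end{equation}

\begin{Lem}\label{reduction}
Assume that $\deg L\geq2g+2k+3$. Let $(p,q)$ be in the range \eqref{range} with $w:=2k+2-q\geq1$. Put $m:=e-p+w$ and
$$
\mathsf H:=H^{w+1}(C_m,S^{k+2}F_m\otimes N_{m,L}).
$$
\begin{enumerate}
\item If $\mathsf H=0$, then $K_{p,q}(\Sigma_k)=0$.
\item If a class in $\mathsf H$ has nonzero restriction to a point $\xi\in C_m$ with $h^0(\sO_C(\xi))=w+1$, then $K_{p,q}(\Sigma_k)\neq0$.
\end{enumerate}
\end{Lem}

\begin{proof}
We take the following facts from \cite[Lemma 3.5 and Section 4]{CKP}. They come before any use of Fujita--Serre vanishing there, and they need only that the results of \cite{ENP} apply to $\Sigma_{k+1}$. There is an exact sequence
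$$
K_{p,q}(\Sigma_{k+1})\longrightarrow K_{p,q}(\Sigma_k)\longrightarrow \mathsf H^\vee .
$$
Moreover, by \eqref{kunneth}, pullback along $C_{k+1}\times C\to C_{k+2}$ induces a map
$$
\varphi^\vee\colon \mathsf H\longrightarrow H^w(C_m,S^{k+1}F_m\otimes N_{m,L})\otimes H^1(\omega_C),
$$
and the dual of this map factors through $K_{p,q}(\Sigma_k)$.

(1) We show that the first map of the exact sequence is zero, by an argument familiar from the theory of Golod rings (cf.\ \cite{HM}). The cone over $C$ with vertex at any point of $\Sigma_k$ lies in $\Sigma_{k+1}$ and spans $\nP^r$. Hence the partial derivatives of elements of $I(\Sigma_{k+1})$ lie in $I(\Sigma_k)$. Let $\partial$ and $d$ be the Koszul and de Rham differentials. A Koszul cycle $z$ of total degree $p+q$ with coefficients in $I(\Sigma_{k+1})$ satisfies $(p+q)z=\partial(dz)$, and $dz$ has coefficients in $I(\Sigma_k)$. So the inclusion of the two ideals induces zero on Koszul homology.

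(2) At $\xi$, the map $\varphi^\vee$ becomes the identity of $S^{k+1-w}H^0(\omega_C(-\xi))$ tensored with the Koszul map
$$
\A{w+1}H^1(\omega_C(-\xi))\longrightarrow\A{w}H^1(\omega_C(-\xi))\otimes H^1(\omega_C).
$$
The latter is a nonzero map with one-dimensional source, so it is injective. Hence $\varphi^\vee\neq0$.
\end{proof}

The next lemma replaces the Buchsbaum--Rim complex, which is used for the curve itself in \cite{Agostini} and \cite{LLP}. We write $S_\lambda$ for Schur functors.

\begin{Lem}\label{determinantal}
Let $Y$ be a projective variety, $E$ a vector bundle of rank $\epsilon$, and $F=[V\otimes\sO_Y\to E]$ a complex in degrees $0,1$. Let $\cK$ be a perfect complex, and let $\nu,w\geq0$. Suppose that the differential of $F$ has corank at most $w$ along the support of $\cK$, and that
$$
H^i(Y,S_\lambda E^\vee\otimes\cK)=0~~\text{ for }~~i>\|\lambda\|:=\sum_l\max\{\lambda_l-\nu,0\}
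$$
whenever $\lambda_1\geq\cdots\geq\lambda_\epsilon\geq-1$. Then $H^{>w}(Y,S^\nu F\otimes\cK)=0$.
\end{Lem}

\begin{proof}
Let $U$ be the open set where the corank is at most $w$. We may assume that $U\neq\emptyset$, so that $s:=\dim V-\epsilon\geq-w$. It suffices to show that $S^\nu F|_U$ is built from complexes $S_\lambda E^\vee[i-w]$ with $i\geq\|\lambda\|$. If $w\geq\min\{\nu,\epsilon\}$, the terms $S^{\nu-i}V\otimes\A{i}E$ of $S^\nu F$ already show this. So assume that $a:=\epsilon-w$ and $b:=\nu-w$ are positive. If $s=-w$, then $S^\nu F|_U=0$, so assume also that $s>-w$.

The constructions below are $\mathrm{GL}_\epsilon$-equivariant, so we may take $U$ to be the space of matrices of rank at least $a$. Let $\nP$ be the space of lines in $V$, and let $\mathcal Q:=V/\sO(-1)$. Let $Z\subseteq U\times\nP$ be the zero scheme of $\sO(-1)\to E$, with projection $\pi$ to $U$. The Koszul resolution of $\sO_Z$, with terms $\A{u}E^\vee(-u)$, gives $R\pi_*\sO_Z(\nu)=(S^\nu F)^\vee$. By duality,
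$$
S^\nu F=R\pi_*\sO_Z(-s-\nu)\otimes\det E\,[s-1].
$$

The variety $Z$ is the locus of rank at least $a$ in the total space of $\mathcal Hom(\mathcal Q,E)$. Hence the equivariant ideal $I_{a\times b}$ generated by the $b$-th powers of the $a\times a$ minors is the unit ideal on $Z$. By Raicu--Weyman \cite[Theorem 3.1]{RW}, the $i$-th term of its minimal resolution is a sum of bundles $S_\mu\mathcal Q\otimes S_\lambda E^\vee$ with the following property. For some $0\leq l\leq\epsilon-a=w$, both partitions contain the rectangle with $a+l$ rows and $b+l$ columns, and each has at most $i$ further boxes. In particular, $\mu_a\geq b$ and $\|\lambda\|\leq i$.

Using both resolutions, we see that $S^\nu F$ is built from the bundles
$$
H^\kappa(\nP,S_\mu\mathcal Q(-s-\nu-u))\otimes S_\lambda E^\vee\otimes\A{\epsilon-u}E
$$
placed in degree $\kappa-i-u-s+1$. Suppose that the first factor is nonzero. If $\kappa\geq s+w=\dim V-a$, then Bott's theorem gives $s+\nu+u-\kappa>\mu_{\dim V-\kappa}\geq b$. So $\kappa\leq s+w+u-1$ in every case, and the degree is at most $w-i$. Finally, by Pieri's rule, every summand $S_{\lambda'}E^\vee$ of $S_\lambda E^\vee\otimes\A{\epsilon-u}E$ has $-1\leq\lambda'_l\leq\lambda_l$ for all $l$.
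\end{proof}

Let $(C'',o)$ be an elliptic curve, and define $u_j\colon C''_j\to\Pic^0(C'')$ by $u_j(\xi)=\sO(\xi-jo)$.

\begin{Lem}\label{elliptic}
Let $W$ be a semistable bundle of slope $-\mu$ on $\Pic^0(C'')$, and let $A$ be a line bundle of degree $a\geq1$ on $C''$. If $\mu<1$ or $\mu j<a$, then $H^{>0}(C''_j,N_{j,A}\otimes u_j^*W)=0$.
\end{Lem}

\begin{proof}
We may assume that $j\geq1$. Then $C''_j=\nP(U)$ for a stable bundle $U$ of rank $j$ and degree one, and $N_{j,A}$ is the product of $\sO(a-j)$ with the pullback of a line bundle of degree one. If $a<j$, then $Ru_{j,*}N_{j,A}=0$. Otherwise $Ru_{j,*}N_{j,A}\otimes W$ is a semistable bundle of slope $a/j-\mu>0$.
\end{proof}

\section{Degeneration to Elliptic Tails}\label{secdeg}

In this section we fix integers $n\geq3$ and $1\leq w\leq n-1$, and we put $b:=7n^2+3n+2$.

A \emph{marked curve} $(C,\Gamma,P)$ consists of a smooth projective curve of genus $g\geq0$, an effective divisor $\Gamma$, and a finite set $P\subseteq C$ such that $\mult_x\Gamma\neq1$ for $x\in P$. The points of $P$ play the role of cusps. A general marked curve of a given type is obtained by varying $C$ and the points of $P\cup\Supp\Gamma$. For $m\geq0$, set
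$$
\rho:=(w+1)(m+\deg\Gamma-w)-w(g+|P|)-\sum_{x\in\Supp\Gamma\setminus P}(\mult_x\Gamma-w).
$$
Without markings, this is the Brill--Noether number of a $g^w_m$.

Let $\cA:=\sO(D_{m,1}+C_m\times\Gamma)$ on $C_m\times C$, with its canonical section $1$. Let $T\to C_m$ be the fiber product of the $\nP^1$-bundles $\nP(\cA|_{2x})$ for $x\in P$. We write $\cN_x$ for the universal quotient of $\cA|_{2x}$, and $\cH_x:=\cN_x\otimes\cA|_x^{-1}$. Define complexes $G$ and $F$ on $T$ by the triangle
\begin{equation}\label{defG}
G\longrightarrow R\pr_{1,*}\cA\longrightarrow\bigoplus_{x\in P}\cN_x
\end{equation}
and by $F:=G^\vee[-1]$. Given integers $c_x\in\{n-1,n\}$, put
$$
\cK:=\bigotimes_{x\in P}\cH_x^{c_x}\otimes\bigotimes_{x\in P\setminus\Supp\Gamma}[\cN_x^{-1}\to\sO_T],
$$
where each bracket is the Koszul complex, in degrees $-1,0$, of the image of $1$ in $\cN_x$. Thus $1$ maps to zero in every $\cN_x$ along the support of $\cK$. Without markings, we have $T=C_m$, $F=F_m$, and $\cK=\sO$.

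\begin{Thm}\label{marked}
Fix a type of marked curves and integers $m,d$ with $\rho<0$ and $d\geq n+|P|+bg$. For a general marked curve of this type,
$$
H^{>w}(T,S^\nu F\otimes\cK\otimes N_{m,L})=0
$$
for every $L$ of degree $d$, every $0\leq\nu\leq n$, and every choice of the $c_x$.
\end{Thm}

The proof is by induction on $g$, and it occupies the rest of the section.

\subsection*{Genus zero}
Here $T=\nP^m\times(\nP^1)^{|P|}$, and the $\cH_x$ are the hyperplane bundles of the factors $\nP^1$. Writing $\sO(1)$ for the hyperplane bundle of $\nP^m$, we have $\cN_x=\cH_x(1)$ and $N_{m,L}=\sO(d-m+1)$. With $\delta:=m+\deg\Gamma$, the Euler sequences give
$$
F(1)\simeq\Big[\bigoplus\cH_x^{-1}\to\sO^{\delta+1}\Big]\simeq\big[\sO^{2|P|}\to E\big],\qquad E:=\sO^{\delta+1}\oplus\bigoplus\cH_x.
$$
We apply Lemma \ref{determinantal} to $F(1)$ and $\cK(d-m+1-\nu)$.

At a point of $T$, the corank is the dimension of the space of sections of $\sO_{\nP^1}(\delta)$ that map to zero in all $\cN_x$. On the support of $\cK$, this space contains $1$. Suppose that it has a subspace of dimension $w+1$ containing $1$. At $x\in P$, the vanishing orders $0$ and $1$ cannot both occur, so the ramification weight is at least $w$. At $x\in\Supp\Gamma\setminus P$, the weight is at least $\mult_x\Gamma-w$. The total weight is $(w+1)(\delta-w)$ by the Pl\"ucker formula, and this contradicts $\rho<0$. So the corank is at most $w$.

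The bundle $S_\lambda E^\vee$ is a sum of line bundles $\bigotimes\cH_x^{-k_x}$. The weights of $S_\lambda$ lie in the convex hull of the permutations of $\lambda$, so $\sum\max\{k_x-\nu,0\}\leq\|\lambda\|$. Tensor such a line bundle with the term of $\cK(d-m+1-\nu)$ indexed by a subset $I\subseteq P$, which lies in degree $-|I|$. The degree on $\nP^m$ is at least $1-m$. The degree on the factor indexed by $x$ is at least $-1$ unless $x\in I$ or $k_x>\nu$. So there is no cohomology above degree $|I|+\|\lambda\|$. This verifies the remaining hypothesis of Lemma \ref{determinantal}.

\subsection*{The family}
Now let $g\geq1$. Take a general marked curve $(C',\Gamma,P)$ of genus $g-1$ and a general point $y\in C'$. Only finitely many numerical cases of the induction hypothesis are used below, so we may assume all of them for $C'$. Attach an elliptic curve $(C'',o)$ at $y$. Let $\cC$ be a regular smoothing of $C'\cup C''$ over $R:=\kk[[t]]$, and extend the marked points to sections. Products are taken over $R$. By semicontinuity, properness of the Picard scheme, and irreducibility of the moduli of pointed curves, it suffices to treat the geometric generic fiber of $\cC$.

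Let $\cY$ be the relative Hilbert scheme of $m$ points of $\cC$. It is regular, and its special fiber is a reduced chain $Y=Y_0+\cdots+Y_m$ in which only consecutive components meet \cite[Theorems 2 and 3]{Ran}. On $C'_{m-j}\times C''_j$, consider the divisors $\Xi':=\{y\in\xi'\}$ and $\Xi'':=\{o\in\xi''\}$. Then $Y_j$ is the blow-up of $C'_{m-j}\times C''_j$ along $\Xi'\cap\Xi''$ (see also \cite[Section 5]{Kivinen}). Let $\cE_j$ be the exceptional divisor. For a line bundle $\mathcal L$ on $C'\cup C''$ with restrictions $L',L''$, we have
\begin{equation}\label{hilb}
\begin{gathered}
Y_{j+1}|_{Y_j}=\Xi'-\cE_j,\qquad Y_{j-1}|_{Y_j}=\Xi''-\cE_j,\\
\det E_{m,\mathcal L}|_{Y_j}=(N_{m-j,L'}\boxtimes N_{j,L''})(-\cE_j).
\end{gathered}
\end{equation}
All this can be read from Ran's charts. If the node is $zv=t$ with $C''=\{z=0\}$, the charts parametrize the ideals
$$
\big(zf_1(z)-t_1f_2(v),\ vf_2(v)-t_2f_1(z)\big),\qquad t_1t_2=t,
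$$
with $f_1,f_2$ monic of degrees $m-j$ and $j-1$. Here $Y_j=\{t_1=0\}$ and $Y_{j-1}=\{t_2=0\}$. On $Y_j$, the divisors $\xi',\xi''$ have equations $f_1$ and $vf_2-t_2f_1(0)$. The function $f_1(0)$ is both the equation of $\cE_j$ and the determinant of $\sO_\xi\to\sO_{\xi'}\oplus\sO_{\xi''}$.

Let $L$ have degree $d$ on the geometric generic fiber. The special fiber is of compact type, so after a finite extension $R'$ of $R$, the bundle $L$ extends to a line bundle $\mathcal L$ with
$$
\deg L'=d-7n^2-1,\qquad\deg L''=7n^2+1.
$$
Let $\mathsf N$ be the direct image of $\det E_{m,\mathcal L}$ under $\cY_{R'}\to\cY$. It is a vector bundle, and $\mathsf N|_{Y_j}$ is built from copies of the line bundle in \eqref{hilb}.

\subsection*{Extensions of $F$}
Let $\Delta\subseteq\cC\times\cC$ be the diagonal. The divisor $\Delta+C''\times C''$ is Cartier, since its equation at the singular point is the difference of the two coordinates $z$. Sum its $m$ pullbacks on $\cC^m\times\cC$, descend to the symmetric product, and pull back by the cycle map. This gives an effective Cartier divisor on $\cY\times\cC$. After adding $\Gamma$, we obtain an extension $\cA_0$ of $\cA$ and of its section $1$. For $h\in\mathbf Z$, put $\cA_h:=\cA_0(hC'')$. By construction,
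\begin{equation}\label{aspects}
\cA_h|_{Y_j\times C'}=\sO(D_{m-j,1}+\Gamma+(j+h)y),\qquad
\cA_h|_{Y_j\times C''}=\sO(\Xi')\otimes u_j^*\mathcal P(-ho),
\end{equation}
where $\mathcal P$ is the Poincar\'e bundle of $C''$ normalized at $o$. For $h\geq1$, it follows that
\begin{equation}\label{Wh}
\big(R^1\pr_{1,*}\cA_h|_{Y_j\times C''}\big)^\vee=\sO(-\Xi')\otimes u_j^*W_h,
\end{equation}
where $W_h$ is a Fourier--Mukai transform of $\sO(ho)$. It is stable of rank $h$ and degree $-1$.

The $\cA_h$ agree near the marked sections. So $T$ and $\cK$ extend over $\cY$, and \eqref{defG} applied to $\cA_h$ defines extensions $G_h$ and $F_h$. For $h\geq1$, let $X_h$ be the direct image on $\cY$ of $S^\nu F_h\otimes\cK$.

We need one more extension, in which the tail becomes a cusp. Let $c$ be the contraction of $C''$ in $\cC$ \cite[\S6.7, Proposition 4]{BLR}, or any base change of it. The restriction of $\cA_0$ to the tail defines a map $Y\to\Pic^0(C'')$, equal to $u_j$ on $Y_j$. Let $\fz\subseteq\sO_\cY$ be the ideal of its fiber over the origin. Locally $\fz=(t,\theta)$. This fiber contains $Y_0$, so
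$$
\fz=\sO(-Y_0)\cdot(t',\theta'),
$$
where $t'$ is an equation of $Y_1+\cdots+Y_m$. The function $\theta'$ cuts out $u_j^{-1}(0)$ on $Y_j$ for $j\geq2$, and by \eqref{hilb} it cuts out $\cE_1$ on $Y_1$. Hence $t',\theta'$ form a regular sequence at their common zeros, and the blow-up of $\fz$ is
$$
\pi\colon\widetilde\cY=\nP(\fz)\longrightarrow\cY,\qquad\text{with }R\pi_*\sO_{\widetilde\cY}=\sO_\cY.
$$
Put $\tilde\fz:=\fz\sO_{\widetilde\cY}$, $\widetilde Y:=\pi^*Y$, and $\widetilde Y_j:=\pi^*Y_j$.

\begin{Lem}\label{cusp}
Form the underived direct image $c_*\cA_0$ after base change to $\widetilde\cY$. Then $R\pr_{1,*}c_*\cA_0$ is perfect. There is an embedding $\widetilde Y\subseteq\nP(\cA_0|_{2y})$ over $Y$, where $2y\subseteq C'$, such that
$$
c_*\cA_0/t\,c_*\cA_0=\ker\big(c_*(\cA_0|_{C'})\to\cN_y\big)\quad\text{and}\quad\tilde\fz|_{\widetilde Y_j}=\cH_y\otimes u_j^*W_1.
$$
Let $\Pi\in|\cH_y|$ be the section given by the quotient $\cA_0|_{2y}\to\cA_0|_y$. In the $\nP^1$-bundle over $Y_j$, the subscheme $\widetilde Y_j$ is the following divisor:
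\begin{enumerate}
\item the zero scheme of the image of $1$ in $\cN_y$, if $j=0$;
\item the sum of $\Pi$ and the preimage of $\cE_1$, if $j=1$;
\item the sum of $\Pi$ and the preimage of $u_j^{-1}(0)$, if $j\geq2$.
\end{enumerate}
\end{Lem}

\begin{proof}
The following computation is valid over both $\cY$ and $\widetilde\cY$, and it is compatible with pullback. We regard $\cM_h:=R^1c_*\cA_h$ as a sheaf on the base. By the theorem on formal functions, $\cM_h=0$ for $h<0$. The sequences $0\to\cA_{h-1}\to\cA_h\to\cA_h|_{C''}\to0$ then show that $\cM_0$ is locally isomorphic to $\sO/\fz$, and they give an exact sequence
$$
0\longrightarrow\cM_0\longrightarrow\cM_1\longrightarrow Q\longrightarrow0,
$$
where $Q:=R^1\pr_{1,*}(\cA_1|_{C''})$ is a line bundle on the special fiber. They also give $c_*\cA_1=c_*\cA_0$. Next, consider the sequences
\begin{equation}\label{tseq}
0\longrightarrow\cA_{1-i}\xrightarrow{~t~}\cA_{-i}\longrightarrow\cA_0|_{C'}(-iy)\longrightarrow0.
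\end{equation}
For $i=0$, we get a surjection $\cM_1\to\cM_0$ whose composition with $\cM_0\subseteq\cM_1$ is multiplication by $t$. Thus $\cM_1/t\cM_1=Q$, so $\cM_1$ is locally cyclic and locally isomorphic to $\sO/t\fz$. The kernel of the surjection is therefore $\fz\cM_1=\fz\otimes Q$, and we obtain an exact sequence
$$
0\longrightarrow c_*\cA_0\xrightarrow{~t~}c_*\cA_0\longrightarrow c_*(\cA_0|_{C'})\xrightarrow{~\partial~}\fz\otimes Q\longrightarrow0.
$$
By \eqref{tseq} with $i=2$, the map $\partial$ factors through $\cA_0|_{2y}$. By \eqref{tseq} with $i=1$, it sends $\cA_0(-y)|_y$ onto $t\cM_1$.

Over $\cY$, the surjection $\cA_0|_{2y}\to\fz\otimes Q$ defines the embedding, with $\cN_y=\tilde\fz\otimes Q$. Together with \eqref{Wh} and the exact sequence over $\widetilde\cY$, this proves the two displayed formulas. Over $\widetilde\cY$, the sheaf $\cM_0$ is a line bundle on a Cartier divisor, and perfectness follows.

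Over $Y_j$, the kernel of $\cA_0|_{2y}\to\fz\otimes Q|_{Y_j}$ is the invertible sheaf generated by the Koszul relation of $t',\theta'$. For $j\geq1$ we have $t'=0$, so the kernel is $\theta'\cdot\cA_0(-y)|_y$. This gives (2) and (3). For $j=0$, the kernel contains $1$, because $1$ lifts to $c_*\cA_0$. As a section of $\cA_0|_{2y}$, it vanishes only in codimension two, so it generates the kernel. This gives (1).
\end{proof}

Define $\widetilde G$ and $\widetilde F$ by applying \eqref{defG} to $c_*\cA_0$ over $\widetilde\cY$. Let $X_0$ be the direct image on $\cY$ of
$$
S^\nu\widetilde F\otimes\cK\otimes(t^{-1}\tilde\fz)^n.
$$
There are natural maps $G_{-1}\to\widetilde G\to G_1\to G_2\to\cdots$ over $\widetilde\cY$. We also have $t^{n+2}\cA_{n+1}\subseteq\cA_{-1}$ and $\sO\subseteq t^{-1}\tilde\fz\subseteq t^{-1}\sO$. Dualizing and taking symmetric powers, we obtain maps
\begin{equation}\label{loop}
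X_{n+1}\longrightarrow\cdots\longrightarrow X_1\longrightarrow X_0\xrightarrow{~t^N~}X_{n+1},\qquad N:=n(n+3).
\end{equation}
On the generic fiber, the unlabeled maps are the identity and the last one is multiplication by $t^N$.

\subsection*{Vanishing on the components}
Consider the intervals
$$
J_0:=[0,6n-4],\qquad J_h:=[w(h+1),(7n-5)h]~~(1\leq h\leq n),\qquad J_{n+1}:=[w(n+2),\infty).
$$

\begin{Lem}\label{components}
Let $j\in J_h$ with $j\leq m$. Let $-2n-1\leq\alpha,\beta\leq2n$ be integers with $\kappa:=\alpha+\beta+1\geq-1$, and put
$$
B:=(N_{m-j,L'}\boxtimes N_{j,L''})(\alpha\Xi'+\beta\Xi''-\kappa\cE_j).
$$
Then $H^{>w}(Y_j,X_h|_{Y_j}\otimes B)=0$.
\end{Lem}

\begin{proof}
Let $I$ be the ideal of $\Xi'\cap\Xi''$. The derived direct image of $\sO(-\kappa\cE_j)$ on $C'_{m-j}\times C''_j$ is $I^{\max\{\kappa,0\}}$. For $\kappa\geq1$, this sheaf is resolved by sums of bundles $\sO(-i'\Xi'-i''\Xi'')$ with $0\leq i',i''\leq\kappa$. Hence the direct image of $B$ has a left resolution by sums of bundles
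\begin{equation}\label{test}
N_{m-j,A'}\boxtimes N_{j,A''},\qquad\deg A'\geq d-b+n,\quad\deg A''\geq7n^2-2n.
\end{equation}
Likewise, the direct image of $B|_{\cE_j}$ is a sum, possibly empty, of restrictions of such bundles to $\Xi'\cap\Xi''$.

In each case below, we decompose $X_h|_{Y_j}$ into complexes pulled back from $C'_{m-j}\times C''_j$ or from $\Xi'\cap\Xi''$. By the projection formula, we may then replace $B$ with \eqref{test}. We write $F'$ and $\rho'$ for the complex and the number attached to the indicated marked curve and number of points.

\smallskip

\noindent\emph{Case $h\geq1$.} Restriction to the tail, together with \eqref{aspects} and \eqref{Wh}, gives a triangle
$$
\sO(-\Xi')\otimes u_j^*W_h\longrightarrow F_h|_{Y_j}\longrightarrow F',
$$
where $F'$ belongs to $(C',\Gamma+(j+h-1)y,P)$ and $m-j$. Here
$$
\rho'=\rho+w(h+1)-j<0.
$$
So $S^\nu F_h|_{Y_j}$ is built from the complexes $(S^{\nu-i}F')(-i\Xi')\boxtimes u_j^*S^iW_h$. Since $\deg A'-i\geq d-b$, the factor on $C'$ has no cohomology above degree $w$, by induction. The bundle $S^iW_h$ is semistable of slope $-i/h$. If $h=n+1$, then $i/h<1$. Otherwise $ij/h\leq n(7n-5)<\deg A''$. By Lemma \ref{elliptic}, the factor on $C''$ has no higher cohomology. The K\"unneth formula finishes this case.

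\smallskip

For $h=0$ we use Lemma \ref{cusp}. Note that $(n+1)j\leq(n+1)(6n-4)<7n^2-2n$, since $n\geq3$. So Lemma \ref{elliptic} applies to the line bundles $W_1^n$ and $W_1^{n+1}$.

\smallskip

\noindent\emph{Case $h=0$, $j=0$.} The Koszul complex of $\widetilde Y_0$ and the twist $\cH_y^n$ are exactly the new factors of $\cK$ for $(C',\Gamma,P\cup\{y\})$ and $m$. We have $\rho'=\rho$, and the induction hypothesis applies.

\smallskip

\noindent\emph{Case $h=0$, $j\geq2$.} On $\widetilde Y_j$, the complex $\widetilde F$ is the restriction of the complex $F'$ for $(C',\Gamma+jy,P\cup\{y\})$ and $m-j$. Again $\rho'=\rho$. On the $\nP^1$-bundle, $\tilde\fz^n|_{\widetilde Y_j}$ has the resolution
$$
\cH_y^{n-1}\otimes u_j^*\big(W_1^n(-[0])\big)\longrightarrow\cH_y^n\otimes u_j^*W_1^n.
$$
We conclude by induction, Lemma \ref{elliptic}, and the K\"unneth formula.

\smallskip

\noindent\emph{Case $h=0$, $j=1$.} The sheaf $\sO_{\widetilde Y_1}$ is built from $\sO_\Pi$ and the restriction of $\cH_y^{-1}$ to the preimage of $\cE_1$. On $\Pi$, the bundle $\cH_y$ is trivial, and we get the complex for $(C',\Gamma,P)$ and $m-1$, tensored with $u_1^*W_1^n$. Here $\rho'=\rho-1$. Over $\cE_1$, we get the pullback from $\Xi'\cap\Xi''=C'_{m-2}$ of the complex for $(C',\Gamma+2y,P\cup\{y\})$ and $m-2$, with $c_y=n-1$. Here $\rho'=\rho$, and \eqref{test} restricts to $N_{m-2,A'(-y)}$. Since $\deg A'-1\geq d-b+1$, we conclude as before for both pieces.
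\end{proof}

\subsection*{Comparison of lattices}
Fix $i>w$. For a function $\chi\colon\mathbf Z\to\mathbf Z$, put $\sO(\chi):=\sO_\cY(\sum_{j=0}^m\chi(j)Y_j)$. Let $\Lambda_h(\chi)$ be the image of
$$
H^i(\cY,X_h\otimes\mathsf N\otimes\sO(\chi))
$$
in the cohomology of the generic fiber, which is the group that we want to show is zero. Each $\Lambda_h(\chi)$ is a finitely generated $R$-module that spans this group, and it increases with $\chi$. By \eqref{loop},
\begin{equation}\label{inclusions}
t^N\Lambda_0(\chi)\subseteq\Lambda_{n+1}(\chi)\subseteq\cdots\subseteq\Lambda_1(\chi)\subseteq\Lambda_0(\chi).
\end{equation}

Write $\binom x2=x(x-1)/2$ for all $x\in\mathbf Z$. Starting from $\chi_{-1}:=0$, define for $0\leq\sigma\leq m$ and $0\leq u\leq N+1$
$$
\chi_{\sigma,u}(j):=\max\Big\{\chi_{\sigma-1}(j),\ u-\binom{j-\sigma}2\Big\},\qquad\chi_\sigma:=\chi_{\sigma,N+1}.
$$
Then $\chi_{\sigma,0}=\chi_{\sigma-1}$. Since $\binom{2n+1}2>N$, the second entry of the maximum is positive only when
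\begin{equation}\label{window}
\sigma-2n<j\leq\sigma+2n.
\end{equation}
Each $\chi_{\sigma,u}$ has first differences of absolute value at most $2n$ and second differences at least $-1$. Indeed, this holds for the functions $\max\{0,u-\binom{j-\sigma}2\}$, and both properties pass to maxima.

Let $h(\sigma)$ be the largest $h\in\{1,\ldots,n+1\}$ with $w(h+1)\leq\sigma-2n+1$, and let $h(\sigma):=0$ if there is none. This is a nondecreasing function of $\sigma$. If $h=h(\sigma)\leq n$, then $\sigma+2n\leq w(h+2)+4n-2$. As $w\leq n-1$, every $j\geq0$ satisfying \eqref{window} lies in $J_{h(\sigma)}$.

Now let $\chi=\chi_{\sigma,u}$ with $u\geq1$. The function $\chi-\chi_{\sigma,u-1}$ takes the values $0$ and $1$, and it is supported in \eqref{window}. Remove the corresponding components in decreasing order of $j$. This shows that $\sO(\chi)/\sO(\chi_{\sigma,u-1})$ is built from sheaves $\sO(\chi)(-\varepsilon Y_{j+1})|_{Y_j}$ with $j\in J_{h(\sigma)}$ and $\varepsilon\in\{0,1\}$. By \eqref{hilb}, their tensor products with $\mathsf N$ are built from the line bundles $B$ of Lemma \ref{components} with
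$$
\alpha=\chi(j+1)-\chi(j)-\varepsilon,\qquad\beta=\chi(j-1)-\chi(j).
$$
The bounds on the differences of $\chi$ give the hypotheses of that lemma. Hence the inclusion $\sO(\chi_{\sigma,u-1})\subseteq\sO(\chi)$, tensored with $X_{h(\sigma)}\otimes\mathsf N$, is surjective on $H^i$. Letting $u$ vary, we get
$$
\Lambda_{h(\sigma)}(\chi_\sigma)=\Lambda_{h(\sigma)}(\chi_{\sigma-1}).
$$
Since $h(\sigma)$ is nondecreasing, these equalities and \eqref{inclusions} give $\Lambda_{n+1}(\chi_m)\subseteq\Lambda_0(0)$. On the other hand, $\chi_m(j)\geq N+1$ for $0\leq j\leq m$. Therefore
$$
t^{-1}\Lambda_0(0)\subseteq t^{-N-1}\Lambda_{n+1}(0)\subseteq\Lambda_{n+1}(\chi_m)\subseteq\Lambda_0(0).
$$
By Nakayama's lemma, $\Lambda_0(0)=0$. This completes the proof of Theorem \ref{marked}. \qed

\section{Proofs of Main Theorems}\label{secproof}

Let $(p,q)$ be in the range \eqref{range}, and put
$$
n:=k+2,\qquad w:=2k+2-q,\qquad a:=e-p,\qquad m:=a+w.
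$$
For a general curve, $\gamma^w(C)=g-\lfloor g/(w+1)\rfloor$ by Brill--Noether theory. The nonvanishing half of Theorem \ref{main} is a special case of Theorem \ref{nonvan}(1).

\subsection*{Vanishing}
Suppose that $a<g-\lfloor g/(w+1)\rfloor$. Then $1\leq w\leq n-1$ and
$$
\rho=(w+1)a-wg<0.
$$
Put $d_0:=9n^2g$, and note that $d_0\geq n+(7n^2+3n+2)g$. By Theorem \ref{marked} without markings, a general curve satisfies
$$
H^{>w}(C_m,S^nF_m\otimes N_{m,L})=0
$$
for all $L$ with $d_0\leq\deg L\leq d_0+m$.

The same curve then satisfies this in all larger degrees. Indeed, for distinct points $x_0,\ldots,x_m$, the divisors $x_i+C_{m-1}$ have empty intersection. Their Koszul complex is a left resolution of $N_{m,L}$ by sums of bundles $N_{m,L(-\eta)}$ with $1\leq\deg\eta\leq m+1$, so we can argue by induction on $\deg L$. Now Lemma \ref{reduction}(1) gives $K_{p,q}(\Sigma_k)=0$. There are only finitely many pairs $(a,w)$, so the vanishing half of Theorem \ref{main} follows.

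\subsection*{Nonvanishing}
We prove Theorem \ref{nonvan}(1). The case $w=0$ holds for $\deg L\geq(k+2)(2g-2)$ by \cite[Proposition 5.4 and Remark 5.6]{CKP}. So let $w\geq1$ and $\gamma^w(C)\leq a\leq g-1$. Put $u:=k+1-w\leq k$ and $V:=H^0(\omega_C)$.

A linear series of dimension $w$ and minimal degree is complete and base point free. Add $a-\gamma^w(C)$ general points to a general member. This gives a reduced divisor $\xi\in C_m$ with $h^0(\sO_C(\xi))=w+1$. It imposes $a$ conditions on $V$, so we can write $\xi=\xi_1+\xi_2$, where $\xi_1$ has degree $a$ and imposes independent conditions on $V$.

Choose a point $x_0\notin\xi$. Then $F_m\simeq[V\otimes\sO\to E]$, where $E$ has fiber $H^0(\omega_C(x_0)|_{\eta+x_0})$ at $\eta$. Let $\sigma\colon C_a\times C_w\to C_m$ be the addition map, and let $K$ be the kernel of the restriction map $\sigma^*E\to E_{a,\omega_C(x_0)}$. It has rank $w+1$, and
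$$
\det K=(S_{a,\sO(-x_0)}\boxtimes N_{w,\omega_C})(-D_{a,w}).
$$
Choose an $(a+1)$-dimensional subspace of $V$ that surjects onto $H^0(\omega_C|_{\xi_1})$. Cramer's rule gives a map $f\colon N_{a,\omega_C}^{-1}\to V\otimes\sO$ whose value at $\eta_1\in C_a$ lies in $H^0(\omega_C(-\eta_1))$ and is nonzero for $\eta_1=\xi_1$. The differential of $\sigma^*F_m$ sends the image of $f$ into $K$. Since $\A{w+2}K=0$, the map
$$
f^u\otimes\text{(inclusion)}\colon N_{a,\omega_C}^{-u}\otimes\det K\longrightarrow S^uV\otimes\A{w+1}\sigma^*E
$$
takes values in the cocycles of degree $w+1$ of $\sigma^*S^nF_m$. At $(\xi_1,\xi_2)$, the space $K$ maps isomorphically onto the cokernel $H^1(\omega_C(-\xi))$ of the differential. So this cocycle has nonzero class at that point.

We have $\sigma^*N_{m,L}\otimes\omega_\sigma=N_{a,L}\boxtimes N_{w,L}$. Multiplying the cocycle by a section $\tau$ of
$$
\Big((N_{a,L(-x_0)}\otimes N_{a,\omega_C}^{-u})\boxtimes(N_{w,L}\otimes N_{w,\omega_C})\Big)(-D_{a,w})
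$$
and applying the trace of $\sigma$, we therefore get a class in $H^{w+1}(C_m,S^nF_m\otimes N_{m,L})$. The map $\sigma$ is \'etale over $\xi$. By Lemma \ref{reduction}(2), it suffices to find $\tau$ that is nonzero at $(\xi_1,\xi_2)$ and zero at the other points of $\sigma^{-1}(\xi)$. We take $\tau=\tau_0\cdot(\tau_1\boxtimes\tau_2)$ with the following factors.

Let $A$ be a general line bundle of degree $g+1$, and let $s_0,s_1$ be a basis of $H^0(A)$. Then
$$
\tau_0\Big(\sum x_i,\sum y_l\Big):=\prod_{i,l}\big(s_0(x_i)s_1(y_l)-s_1(x_i)s_0(y_l)\big)
$$
is a section of $(S_{a,A}\boxtimes S_{w,A})(-D_{a,w})$ that is nonzero at $(\xi_1,\xi_2)$.

The line bundle $L_1:=L(-x_0)\otimes A^{-1}\otimes\omega_C^{-u}$ is general of degree at least $3g-3\geq g-1+a$, so $H^1(L_1(-\xi_1))=0$. Hence both $N_{a,L_1}$ and $S_{a,L_1}$ have sections that are nonzero at $\xi_1$. So does $\sO(2\delta_a)$, because $\xi_1$ is reduced. Whatever the parity of $u$, we get a section $\tau_1$ of $N_{a,L_1}(u\delta_a)$ that is nonzero at $\xi_1$.

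Finally, $L\otimes\omega_C\otimes A^{-1}(-\xi_1)$ has degree at least $\deg L-2\geq2(g-1+w)$. So we can write it as $L_2\otimes L_3$ with $H^1(L_2(-\xi_2))=H^1(L_3(-\xi_2))=0$. Let $\tau_2$ be the product of the canonical section of $S_{w,\sO(\xi_1)}$ with sections of $N_{w,L_2}$ and $N_{w,L_3}$ that are nonzero at $\xi_2$. Every subdivisor of $\xi$ of degree $w$ other than $\xi_2$ meets $\xi_1$, so $\tau_2$ vanishes there. Thus $\tau$ has the required properties. This proves Theorem \ref{nonvan}(1) and completes the proof of Theorem \ref{main}.

\subsection*{Sharpness}
We prove Theorem \ref{nonvan}(2). The corresponding group for $k=0$ is computed in \cite[Theorem 1.3]{LLP}. By duality and \cite[Lemma 3.3, Propositions 3.4 and 3.6]{CKP},
$$
K_{e-g+1,2k+2}(\Sigma_k)^\vee=H^0\big(C_{g-1}\times C_{k+1},(N_{g-1,L}\boxtimes S_{k+1,\omega_C})(-D_{g-1,k+1})\big).
$$
The direct image of this line bundle on $C_{g-1}$ is torsion-free. It equals $N_{g-1,L}\otimes N_{g-1,\omega_C}^{-k-1}$ outside the locus where $h^0(\sO_C(\xi))\geq2$. Since $C$ is not hyperelliptic, this locus has codimension at least two by Martens' theorem. A nonzero element of the group therefore gives a nonzero rational section of $(L\otimes\omega_C^{-k-1})^{\boxtimes(g-1)}$ with poles only along the diagonals.

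However, a box product of line bundles of negative degree on $C^l$ has no such section. It has no nonzero regular section. If a section has a pole of order $i>0$ along a diagonal, then its leading coefficient is a section of the same kind on $C^{l-1}$, in which two factors $A_1,A_2$ are replaced by $A_1\otimes A_2\otimes\omega_C^{-i}$. So the claim follows by induction on $l$. As $\deg(L\otimes\omega_C^{-k-1})<0$, the group is zero. \qed

\section{Complements and Questions}\label{seccomp}

Lemma \ref{determinantal} can also be applied directly on $C_m$. This gives a bound for every curve, which is linear in $g$ when the gonality is fixed. The treatment of $E_{m,\omega_C}^\vee$ below is close to \cite[Proposition 3.1]{LLP}.

\begin{Prop}\label{gonbound}
For any smooth projective curve $C$ of genus $g\geq2$, the equivalence \eqref{pattern} holds in the range \eqref{range} if
$$
\deg L\geq\big((k+1)^2\gon(C)+4\big)(g+1).
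$$
\end{Prop}

\begin{proof}
We keep the notation of Section \ref{secproof}. By Theorem \ref{nonvan}(1), only the vanishing for $a<\gamma^w(C)$ remains. In this case $C$ has no $g^w_m$, so $m<(k+1)\gon(C)$. Put $E:=E_{m,\omega_C}$ and $\overline F:=[H^0(\omega_C)\otimes\sO\to E]$. The differential has corank at most $w-1$ everywhere, and $S^nF_m$ is built from $S^n\overline F$ and $S^{n-1}\overline F[-1]$. By Lemma \ref{reduction}(1), it suffices to check the cohomological hypothesis of Lemma \ref{determinantal} for $\cK=N_{m,L}$ and $\nu\leq n$.

Given $\lambda$, put $\mu_l:=\min\{\lambda_l,\nu\}$. The pullback of $S_\mu E^\vee\otimes N_{m,L}$ to $C^m$ is built from line bundles
$$
\big((L\otimes\omega_C^{-k_1})\boxtimes\cdots\boxtimes(L\otimes\omega_C^{-k_m})\big)\Big(\sum_{l'<l}(k_l-1)\Delta_{l',l}\Big),\qquad-1\leq k_l\leq n.
$$
Let $f_1,f_2$ be the fiber classes on $C\times C$. The classes $(g-1)(f_1+f_2)+\Delta$ and $(g+1)(f_1+f_2)-\Delta$ are nef, being the pullbacks of the theta divisor under the difference and sum maps. Since
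$$
\deg L>(n+1)(2g-2)+(m-1)(n-1)(g+1),
$$
Kodaira vanishing gives $H^{>0}(S_\mu E^\vee\otimes N_{m,L(\eta)})=0$ for every divisor $\eta\geq0$ on $C$.

Put $i:=\|\lambda\|$. Then $S_\lambda E^\vee$ is a summand of $S_\mu E^\vee\otimes(E^\vee)^{\otimes i}$. As $E^\vee=\pr_{1,*}\sO_{D_{m,1}}(D_{m,1})$, the bundle $(E^\vee)^{\otimes i}$ is the direct image from $C_m\times C^i$ of the tensor product of $i$ complexes $[\sO\to\sO(D_{m,1})]$ in degrees $-1,0$. After tensoring with $S_\mu E^\vee\otimes N_{m,L}$, the terms of this product have no higher direct images on $C^i$, by the previous paragraph. So there is no cohomology above degree $i$.
\end{proof}

Theorem \ref{main} and Proposition \ref{gonbound} leave open the case of special curves of large gonality.

\begin{Q}
Is there a constant $c(k)$ such that \eqref{pattern} holds for every curve of genus $g$ once $\deg L\geq c(k)g$?
\end{Q}

For a general curve of large genus, the threshold for \eqref{pattern} lies between $(k+1)(2g-2)$ and $9(k+2)^2g$, and the lower bound comes from the last row alone.

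\begin{Q}
For a general curve, does \eqref{pattern} hold once $\deg L\geq c(k+1)g$, with $c$ an absolute constant?
\end{Q}

\end{document}
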